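\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zd}{{\mathbb{Z}^d}}
\newcommand{\ep}[1]{E(#1)}
\newcommand{\equ}{\mathcal{E}_{qu}}
\newcommand{\res}{\mathcal{R}_{es}}
\newcommand{\full}{\mathcal{F}_{ull}}
\newcommand{\gd}{\Pi^0_2(\emptyset')}

\title{Equicontinuous Points of Cellular Automata:\\ A Characterisation in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In dimension 1, the equicontinuous points of a cellular automaton (CA)
either do not exist or form a residual set of full measure. Sablik and
Theyssier showed by examples that this fails in dimension 2, and asked
which CA have equicontinuous points of full measure. We determine, up to
an auxiliary layer of states, the sets of equicontinuous points that
occur in each dimension $d\geq2$. A set $S$ of configurations is
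shift-invariant and $G_\delta$ effectively in the halting problem if and
only if there is a CA with one more layer for which almost every
configuration above each point of $S$ is equicontinuous, and no
configuration above another point is. It follows that the projections of
sets of equicontinuous points are exactly the invariant $\Sigma^1_1$
sets, and that the Bernoulli parameters giving them full measure can form
any $G_\delta$ set effective in the halting problem. Finally, having
equicontinuous points of full measure is $\Pi^0_3$-complete, and so is
almost equicontinuity.
\end{abstract}

\section{Introduction}

A cellular automaton $F$ updates all cells of the lattice $\zd$ at once,
by one local rule. As a continuous map of the Cantor space of
configurations, it has a set $\ep F$ of equicontinuous points. These are
the configurations in which the whole future of each cell is settled by a
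finite part of the initial condition. K\r{u}rka's
classification~\cite{kurka} is based on this set. In dimension 1 there
are only two possibilities:
\begin{itemize}
\item $F$ is sensitive to initial conditions and $\ep F$ is empty;
\item $F$ has a blocking word, and $\ep F$ is residual and has full
  measure.
\end{itemize}

Sablik and Theyssier~\cite{st} discovered that higher dimensions are much
less rigid. They built non-sensitive CA with no equicontinuous point, CA
with countably many, and CA with only non-recursive ones. They asked
which 2D CA have equicontinuous points of full measure, and whether such
CA can be characterised. Since then, Favereau and Salo~\cite{fs} have
found the exact complexity of sensitivity in every dimension, and
Audouard and Theyssier~\cite{at} have studied K\r{u}rka's dichotomy on
groups. Barbieri, Garc\'ia-Ramos and Taati~\cite{bgt} have determined the
groups satisfying Gilman's dichotomy, which concerns a weaker,
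measure-theoretic notion of equicontinuity. To our knowledge, the
possible shapes of $\ep F$ for $d\geq2$ were known only through examples,
and the question about full measure was open.

The main result of this paper is a characterisation
(Theorem~\ref{thm:main}). For simple reasons, $\ep F$ is shift-invariant
and is a $G_\delta$ set that can be described with the help of the
halting problem. We show that, for $d\geq2$ and up to an auxiliary layer,
there is no other constraint. Given any such set $S\subseteq B^\zd$, we
build a CA on an alphabet $B\times C$ such that
\begin{itemize}
\item if $b\in S$, then $(b,c)$ is equicontinuous for almost every $c$;
\item if $b\notin S$, then $(b,c)$ is equicontinuous for no $c$.
\end{itemize}
The words ``almost every'' cannot be replaced by ``every''. The result is
of the same kind as the characterisations by computability of subactions
of multidimensional systems~\cite{hochman} and of limit measures of
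CA~\cite{hs,dh}.

We then characterise the projections of $\ep F$
(Section~\ref{sec:sets}) and the way its measure can depend on a
Bernoulli parameter (Section~\ref{sec:dim}). For instance, there is a 2D
CA that is almost surely equicontinuous exactly when the parameter is
irrational. We also answer the question of~\cite{st}: having
equicontinuous points of full measure is $\Pi^0_3$-complete, so no
analogue of blocking words characterises it.

The difficulty is that the layer $c$ is random, so the construction
(Section~\ref{sec:core}) cannot rely on a prepared tiling or on clean
initial states. We read the noise as a system of coalescing random walks,
a variant of Scheidegger's drainage network~\cite{scheidegger}. This gives
each cell a chain of finite regions, each with one entrance. A
perturbation coming from far away has to open these entrances one by one,
and it can do so only when $b\notin S$. Several ingredients have known
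origins. Barriers that last until a Turing machine halts appear
in~\cite{dfv,st,fs}, and a frozen random layer selects the dependencies
between cells in~\cite{bgt}. Protecting a computation by letting it
overwrite what it meets is in the spirit of~\cite{dpst}, and our signals
are routed by the rotors of~\cite{rotor}.

\section{Definitions}

Let $A$ be a finite alphabet. A \emph{configuration} is an element of
$A^\zd$, and the \emph{shift} is given by $\sigma^u(x)(z)=x(u+z)$. A
\emph{pattern} $w$ is a map from a finite subset of $\zd$ to $A$, and
$[w]$ is the set of configurations extending it. A \emph{cellular
automaton} is a map $F:A^\zd\to A^\zd$ given by a finite local rule, the
same at each cell. We write $\lambda$ for the uniform Bernoulli measure,
whatever the alphabet. For the arithmetical and analytical hierarchies we
refer to~\cite{rogers}.

The \emph{trace} of $x$ at a cell $u$ is the sequence
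$(F^t(x)(u))_{t\geq0}$. A pattern $w$ \emph{blocks} $u$ if all
configurations of $[w]$ have the same trace at $u$. This is a $\Pi^0_1$
property of $(F,w,u)$, since it is decidable at each given time. The cell
$u$ is \emph{stable at $x$} if some finite restriction of $x$ blocks it.
In these terms, the usual metric definitions read as follows.

$\bullet$ $x$ is an \emph{equicontinuous point} if every cell is stable
at $x$.

$\bullet$ $F$ is \emph{not sensitive} if, for each finite set of cells,
some pattern blocks all of them.

The set $\ep F$ of equicontinuous points is a shift-invariant $G_\delta$.
We denote by $\equ$, $\res$ and $\full$ the classes of CA for which it is
respectively non-empty, residual, and of $\lambda$-measure 1. The members
of $\res$ are called \emph{almost equicontinuous}. Clearly
$\full\subseteq\res\subseteq\equ$.

In dimension 1, a non-sensitive CA has a word such that any configuration
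containing it infinitely often on both sides is
equicontinuous~\cite{kurka}. So the three classes coincide, and a
non-empty $\ep F$ has full measure for every fully supported Bernoulli
measure.

A set $S\subseteq B^\zd$ is $\gd$ if there is a $\Sigma^0_2$ set $L$ of
pairs $(k,w)$, with $k\in\N$ and $w$ a pattern, such that
\[
S=\bigcap_{k\in\N}U_k,\qquad\text{where}\quad U_k=\bigcup_{(k,w)\in L}[w].
\]
We call $L$ a \emph{presentation} of $S$. Examples are subshifts of
finite type, their complements, and the set of configurations containing
every pattern. The $\gd$ subsets of $[0,1]$ are defined in the same way,
with rational open intervals in place of cylinders. In both cases we may
assume that the open sets decrease with $k$.

\begin{proposition}\label{prop:nec}
Let $F$ be a CA on $(B\times C)^\zd$. The set of $b\in B^\zd$ such that
$(b,c)\in\ep F$ for $\lambda$-almost every $c$ is shift-invariant and
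$\gd$.
\end{proposition}
\begin{proof}
Invariance follows from that of $\ep F$ and $\lambda$. A configuration
$b$ belongs to the set if and only if, for every cell $u$ and every $n$,
there is a finite set $K$ such that more than a fraction $1-2^{-n}$ of
the patterns $w'\in C^K$ make $(b|_K,w')$ block $u$. This last condition
is a $\Pi^0_1$ property of $(u,n,b|_K)$.\qed
\end{proof}

\section{The Core Construction}\label{sec:core}

In this section we fix $d\geq2$ and a shift-invariant set
$S\subseteq B^\zd$ with presentation $L$. We build a CA $F$ on
$B\times C$ which never modifies the $B$-layer. The alphabet $C$ is a
product of the following components:
\begin{itemize}
\item \emph{pointers}, never modified, which organise the cells into
  trees;
\item \emph{transmitters}, which send a description of the $B$-layer up
  the trees;
\item a \emph{gate}, open or closed, together with a \emph{signal} bit
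  and a \emph{rotor};
\item a \emph{work component}, which is either off or takes part in a
  computation.
\end{itemize}
Signals travel down the trees and are stopped by closed gates. A closed
gate hit by a signal starts a computation, called an exam, and opens if
the exam succeeds. A cell is \emph{ready} if its gate is closed and its
work component is off.

\subsection{The Drainage Network}

Let $e_1,\dots,e_d$ be the standard basis. The \emph{row} of a cell is
its last coordinate. Each cell $z$ has pointers
$a_1(z),\dots,a_{d-1}(z)\in\{-1,0,1\}$, and we set
\[
p_k(z)=z+e_d+a_k(z)\,e_k .
\]
The last pointer is the \emph{main} one, and we write $p=p_{d-1}$. The
cell $p(z)$ is the \emph{parent} of $z$, and $z$ is a \emph{child} of
$p(z)$. The \emph{ancestors} of $z$ are the cells $p^n(z)$, $n\geq1$. Let
$T(z)$ consist of $z$ and of all cells having $z$ as an ancestor.

The other pointers only serve to collect information from other planes,
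and they are absent when $d=2$. A \emph{node} is a pair $(z,k)$ with
$1\leq k\leq d-1$. Its \emph{inputs} are the nodes $(z',k)$ with
$p_k(z')=z$ and, if $k\geq2$, the node $(z,k-1)$. So there are four
possible positions for an input, and the input relation has no cycle. The
\emph{past} of a node is the smallest set that contains it and is closed
under taking inputs. Let $V(z)$ be the set of cells occurring in the past
of $(z,d-1)$. Then $T(z)\subseteq V(z)\subseteq V(p(z))$.

A \emph{stop} of $z$ is an integer $D\geq0$ such that the main pointer of
$p^i(z)$ is $0$ for all $i$ with $D\leq i\leq2D$. Noise often contains no
stop, whereas a perturbation can create one beyond any given finite
region.

\begin{lemma}[drainage]\label{lem:drain}
For $\lambda$-almost every $c\in C^\zd$ and every cell $z$:
\begin{enumerate}
\item $V(z)$ is finite;
\item every cell belongs to $V(p^n(z))$ for $n$ large enough;
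\item infinitely many ancestors of $z$ are ready and have no stop.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Fix $k$, and let $X_n$ be the cardinality of $Y_n=p_k^{-n}(z)$. The
set $Y_n$ lies on a line of direction $e_k$, and $Y_{n+1}$ is obtained
from it using the pointers of a new row. Each cell of $Y_n$ has three
possible preimages, each realised with probability $1/3$. So $(X_n)$ is a
non-negative integer martingale, and it is almost surely eventually
constant. If $Y_n$ is non-empty, let $y$ be its element with least $k$-th
coordinate. The cell $y-e_d-e_k$ belongs to $Y_{n+1}$ with probability
$1/3$, independently of the others. Hence $X_{n+1}\neq X_n$ with
conditional probability at least $1/3$, and the limit must be $0$.

Thus every cell has finitely many iterated preimages under each $p_k$.
The past of $(z,k)$ consists of the nodes $(z',k)$ for these preimages
$z'$ and of the pasts of the nodes $(z',k-1)$. It is finite by induction
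on $k$.

2. Start from a cell $u$ and follow $p_1$ until the first coordinate
equals that of $z$. This happens almost surely, since the lazy simple
random walk is recurrent. Do the same with $p_2,\dots,p_{d-2}$ in turn.
We reach a cell $u'$ with $u\in V(u')$, whose first $d-2$ coordinates are
those of $z$. The main pointers have not been used so far. Once the
ancestors of $u'$ and of $z$ are in the same row, and until they meet,
their difference in direction $e_{d-1}$ is a symmetric irreducible random
walk with bounded steps. It hits $0$, so $u'$ and $z$ have a common
ancestor.

3. The symbols $c(p^n(z))$, $n\geq0$, are independent and uniform, since
each lies in a new row. A cell has a stop with probability at most
$\sum_{D\geq0}3^{-(D+1)}=1/2$. Independently of this, it is ready with
positive probability. The ergodic theorem for the sequence
$(c(p^n(z)))_n$ gives the claim.\qed
\end{proof}

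A configuration $c$ with these three properties is called \emph{typical}.

\subsection{Transmitters}

Let $b$ be the $B$-layer. The \emph{code} of a node $(z,k)$ with finite
past is the word
\[
b(z)\,[w_1]\,[w_2]\,[w_3]\,[w_4],
\]
where $w_j$ is the code of the input in the $j$-th position, or is empty
if there is no such input. From the code of $(z,d-1)$ one computes $T(z)$
and $b|_{V(z)}$, in coordinates centred at $z$.

Each node has a finite automaton, its transmitter, which emits one symbol
per step. This symbol is a letter of $B$, a bracket, a blank, or one of
two markers $\vdash$ and $\dashv$. The transmitter repeats the following
loop, and emits blanks whenever it has nothing else to emit.
\begin{enumerate}
\item Emit $\vdash$, then $b(z)$.
\item For $j=1,\dots,4$, emit an opening bracket. If the $j$-th input
  exists, wait until it emits $\vdash$, and then repeat what it emits,
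  markers excepted, until it emits $\dashv$. Emit a closing bracket.
\item Emit $\dashv$.
\end{enumerate}
The initial state is arbitrary. A transmitter that finds itself listening
to a missing input goes on to the closing bracket. A \emph{correct
message} of a node is a word which, after blanks are erased, is the code
of the node enclosed between $\vdash$ and $\dashv$.

\begin{lemma}[transmission]\label{lem:trans}
A node with finite past emits $\vdash$ infinitely often. From some time
on, each $\vdash$ it emits begins a correct message.
\end{lemma}
\begin{proof}
We argue by induction on the size of the past. Once the conclusion holds
for all inputs, every waiting or repeating phase ends. So the loop is
restarted infinitely often, and each loop begun after that time emits a
correct message.\qed
\end{proof}

Transmitters are not affected by gates, signals or work components. In
particular, what $(z,d-1)$ emits depends only on the initial states of
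the cells at distance at most 1 from $V(z)$.

\subsection{Exams}

Let $T$ be a finite set of cells and $\pi$ a pattern over $B$. We say
that $\pi$ is \emph{convincing for $T$} if, for all $u\in T$ and all
$k\leq|T|$, there is $(k,w)\in L$ such that $\pi$ extends the translate
of $w$ by $u$. This property is unchanged when $T$ and $\pi$ are
translated together, or when $\pi$ is extended. It is $\Sigma^0_2$, so
there is a decidable predicate $R$ with
\[
\pi\text{ is convincing for }T\iff\exists m\,\forall t\ R(T,\pi,m,t).
\]

\begin{lemma}[convincing patterns]\label{lem:conv}
If $b\in S$, then for every finite $T$ some restriction of $b$ is
convincing for $T$. If $b\notin S$, there is $k$ such that no restriction
of $b$ is convincing for a set $T$ with $0\in T$ and $|T|\geq k$.
\end{lemma}
\begin{proof}
In the first case $\sigma^u(b)\in U_k$ for all $u$ and $k$, because $S$
is shift-invariant. In the second case take $k$ with $b\notin U_k$.\qed
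\end{proof}

The \emph{examiner} is a one-dimensional automaton on the positions
$i\in\N$, with an external input at each position. Its rule is
\[
q_i(t+1)=\delta\bigl(q_{i-1}(t),q_i(t),q_{i+1}(t),\mathrm{in}_i(t)\bigr),
\]
where $q_{-1}(t)$ is a boundary symbol $\lhd$. Initially, position $0$ is
in a start state $q_*$ and the others are in a state $\circ$ satisfying
$\delta(\circ,\circ,\circ,\cdot)=\circ$. Thus $q_i(t)=\circ$ for $i>t$.

In the \emph{exam of a cell $z$ started at time $s$}, the input
$\mathrm{in}_i(t)$ consists of the main pointer of $p^i(z)$ and of the
symbol emitted by the node $(p^i(z),d-1)$ at time $s+t$. The examiner
runs the following program.
\begin{enumerate}
\item Search for the least stop $D$ of $z$. This takes at least $D$
  steps.
\item For $i=0,\dots,D$ in turn, wait for $\vdash$ at position $i$ and
  record the input up to the next $\dashv$. Decode it as a set $T_i$ and
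  a pattern $\pi_i$. Use the pointers to express these in coordinates
  centred at $z$.
\item For all $i\leq D$ and $m\leq D$, search for $t$ such that
  $R(T_0,\pi_i,m,t)$ is false.
\item Put position $0$ in a special state $q_+$.
\end{enumerate}
The exam \emph{succeeds} if position $0$ reaches $q_+$. This does not
happen if a search or a recording never ends, or if a recorded word is
not a code.

Except for the recording, this program is a Turing machine computation,
simulated in the usual way. To record in real time, position $i$ launches
a marker with speed $1/2$ when $\vdash$ arrives. The symbol arriving $n$
steps later is sent after it with speed 1. It catches the marker at
position $i+n$ and is written there.

\subsection{Gates, Signals and Work Components}

We now give the remaining rules of $F$. A cell is called open or closed
according to its gate.

\paragraph{Gates.}
A closed cell whose work component holds the examiner state $q_+$ becomes
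open. No other change of a gate is possible.

\paragraph{Signals.}
An open cell holding a signal passes it to one of its children at the
next step. Its rotor makes it serve its children in cyclic order. A
signal held by a closed or childless cell disappears, and signals are
never created. Hence an open cell that receives infinitely many signals
passes infinitely many to each child.

\paragraph{Work components.}
A work component that is not off consists of an examiner state, a
\emph{link} and a flag. The link is either \emph{root} or designates one
of the three possible children. The flag says whether the cell is a
\emph{front}. A cell $z$ is updated by the first applicable rule below.
Here $\mathrm{in}$ stands for its main pointer and the symbol currently
emitted by $(z,d-1)$.
\begin{description}
\item[(W1)] If $z$ is closed and holds a signal, it becomes a front with
  state $q_*$ and link root.
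\item[(W2)] If $z$ is open and has a child which is a front, let $z'$ be
  the first such child in a fixed order, and $q'$ its state. Then $z$
  becomes a front linked to $z'$, with state
  $\delta(q',\circ,\circ,\mathrm{in})$. We say that $z'$ \emph{claims}
  $z$.
\item[(W3)] Suppose that $z$ is on, with state $q$, and that both of the
  following values are defined.
  \begin{itemize}
  \item The value $\ell$ is $\lhd$ if $z$ is closed with link root. It is
    the state of $z'$ if $z$ is open and linked to a child $z'$ which is
    on.
  \item The value $r$ is $\circ$ if $z$ is a front. It is the state of
    $p(z)$ if $z$ is not a front and $p(z)$ is on and linked to $z$.
  \end{itemize}
  Then $z$ takes the state $\delta(\ell,q,r,\mathrm{in})$, keeps its
  link, and is not a front.
\item[(W4)] Otherwise $z$ is switched off.
\end{description}

All these rules are local, and $F$ is computable from a description of
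$L$. Note that a front which is not created by (W1) lies one row above a
front of the previous step.

Computations started at different gates compete for the same cells, and
the initial configuration may contain fake ones. The next lemma shows
that this can abort an exam but cannot falsify it.

\begin{lemma}[soundness]\label{lem:sound}
Let $z$ be ready at time $0$. If $z$ ever opens, then the exam of $z$
started at some time $s$ succeeds.
\end{lemma}
\begin{proof}
Let $t$ be the last time at which $z$ is closed, so that it holds $q_+$
at time $t$. A closed cell is never claimed, and $z$ was initially off.
Hence its work component was produced by (W1) at some time $s$, and
updated by (W3) from $s$ to $t$.

Write $z_i=p^i(z)$. We define which $z_i$ are \emph{members} at each time
of $[s,t]$. The cell $z_0$ always is. For $i\geq1$, the cell $z_i$
becomes a member at time $s+i$ if it is then claimed by the member
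$z_{i-1}$. It remains one as long as it is updated by (W3). Thus a member
$z_i$ is a front exactly at time $s+i$, and for $i\geq1$ it is open and
linked to $z_{i-1}$.

We show by induction on $n$ that, when a member $z_i$ is updated by (W3)
from time $n$ to time $n+1$, the neighbours whose states it reads are
members at time $n$.

Consider $z_{i-1}$, for $i\geq1$. It was a member at time $n-1$, by
definition if $n=s+i$ and by induction otherwise. At time $n$ it is on,
since $\ell$ is defined. It is not a front, since (W2) does not apply to
$z_i$. So it was updated by (W3) and is still a member.

Consider $z_{i+1}$, which is read only if $n>s+i$. At time $n$ it is
linked to $z_i$. Such a link is created only by a claim of $z_i$, and
$z_i$ has not been a front after time $s+i$. So $z_{i+1}$ already had
this link at time $s+i+1$, and has been updated by (W3) since. At time
$s+i$ it was open, because a closed cell is updated either to off or to
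link root. As its child $z_i$ was then a front, (W2) applied, and the
link shows that the claim came from $z_i$. Hence $z_{i+1}$ is a member.

Comparing (W1)--(W3) with the rule of the examiner, we obtain by
induction that a member $z_i$ holds at time $n$ the state $q_i(n-s)$ of
the exam of $z$ started at time $s$. In particular $q_0(t-s)=q_+$.\qed
\end{proof}

\begin{lemma}[completeness]\label{lem:complete}
Suppose that (W1) makes $z$ a front at time $s$. Suppose that at this
time there is no signal anywhere, all ancestors of $z$ are open, and all
other fronts lie in higher rows than $z$. If the exam of $z$ started at
time $s$ succeeds, then $z$ opens.
\end{lemma}
\begin{proof}
Rule (W1) is never applied again. So at time $s+j$ the other fronts all
lie in higher rows than $p^j(z)$, and they can only claim cells higher
than $p^{j+1}(z)$. By induction on $j$, as long as $z$ is closed,
$p^j(z)$ claims $p^{j+1}(z)$ and the cells $z,\dots,p^j(z)$ are updated
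by (W3) as positions $0,\dots,j$ of the examiner. Hence $z$ cannot stay
closed forever.\qed
\end{proof}

\subsection{Protection and Infiltration}

A ready gate with no stop can only be opened by means of a stop that a
perturbation has created. If the perturbation is far away, the exam then
looks far enough to meet a convincing pattern.

\begin{proposition}\label{prop:protect}
Let $c$ be typical and let $z$ be a ready cell with no stop. If some
restriction of $b$ is convincing for $T(z)$, then every cell of
$T(z)\setminus\{z\}$ is stable at $(b,c)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:drain} there is $i$ such that $\pi=b|_{V(p^i(z))}$ is
convincing for $T=T(z)$. In coordinates centred at $z$, choose $m$ such
that $R(T,\pi,m,t)$ holds for all $t$. Let $D_0$ exceed $i$, $m$, and the
times given by Lemma~\ref{lem:trans} for the nodes $(z,d-1)$ and
$(p^i(z),d-1)$. Let $K$ be the finite set of cells at distance at most 1
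from $V(p^{2D_0}(z))$.

Let $y$ agree with $(b,c)$ on $K$. In $y$, these two nodes have the same
pasts and emit the same symbols as in $(b,c)$, and $z$ has no stop
$D\leq D_0$. Suppose that $z$ opens. By Lemma~\ref{lem:sound} some exam
of $z$ succeeds. It finds a stop $D>D_0$, so it makes its recordings
after time $D_0$, and obtains $T_0=T$ and $\pi_i=\pi$. Since $i,m\leq D$,
it then finds $t$ with $R(T,\pi,m,t)$ false. This is a contradiction.

So $z$ stays closed in every such $y$. It passes no signal, and it is
never linked to a child. The updates in $T(z)\setminus\{z\}$ therefore
involve only this set, the unmodified components in $K$, and the
transmitters in the past of $(z,d-1)$. The traces of its cells do not
depend on $y$.\qed
\end{proof}

In the other direction no assumption on $c$ is needed.

\begin{proposition}\label{prop:attack}
If $b\notin S$, then no configuration $(b,c)$ is equicontinuous.
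\end{proposition}
\begin{proof}
Let $x=(b,c)$, take $k$ as in Lemma~\ref{lem:conv}, and let $v=p^k(0)$.
We show that $v$ is not stable at $x$. Let $K$ be any finite set
containing $0,p(0),\dots,v$, and let $N$ be the highest row that meets
$K$.

\emph{The perturbations.} The cylinder $[c|_K]$ has positive measure, so
it contains a typical configuration. In this configuration, set to $0$
the main pointers of all rows above $N$. Make every cell outside $K$
open, off and free of signals. With $b$ as $B$-layer, this gives a
configuration $y_\emptyset$ that agrees with $x$ on $K$. A cell above row
$N+1$ now has the cell just below it as its only child, and the inputs of
nodes are otherwise unchanged. So all sets $V(z)$ are still finite.

Let $w$ be the ancestor of $v$ in row $N+1$. For a set $I$ of positive
integers, let $y_I$ be obtained from $y_\emptyset$ by adding a signal at
$w+ne_d$ for each $n\in I$. This signal reaches $w$ at time $n$, and
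until then it affects only the signal bits and rotors above $w$. Every
$y_I$ agrees with $x$ on $K$.

Each signal descends a finite tree and eventually disappears. Hence in
$y_\emptyset$ the cell $v$ holds a signal only finitely often. We shall
choose $I$ so that in $y_I$ it holds one infinitely often. Then
$y_\emptyset$ and $y_I$ have different traces at $v$, so $x|_K$ does not
block $v$.

\emph{Late exams succeed.} Only finitely many ancestors $z$ of $v$ are
initially closed. Each of them has a stop, since its line of ancestors is
eventually vertical. Each satisfies $0\in T(z)$ and $|T(z)|\geq k$, so no
restriction of $b$ is convincing for $T(z)$. Its exam reads finitely many
nodes, all with finite past. By Lemma~\ref{lem:trans} there is a time
$\tau$, independent of $I$, such that every exam of such a $z$ started
after $\tau$ records correct messages. All its searches then end, and it
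succeeds.

\emph{Choice of $I$.} We define $\tau<n_1<n_2<\cdots$ recursively, and
write $I_j=\{n_1,\dots,n_j\}$. In the orbit of $y_{I_{j-1}}$ there are
finitely many signals and finitely many closed cells. So (W1) is applied
finitely often, and all fronts eventually leave any lower half-space.
Choose $n_j$ so large that, in this orbit at time $n_j$,
\begin{itemize}
\item no signal remains;
\item all fronts are above row $N+1$;
\item every gate has its final value.
\end{itemize}
Let $I=\{n_1,n_2,\dots\}$. Up to time $n_{j+1}$, the orbits of $y_I$ and
$y_{I_j}$ differ only by the later signals and the rotors they have
passed.

\emph{All ancestors of $v$ open in $y_I$.} Otherwise let $z$ be the
highest one that stays closed. From some time on its ancestors are all
open, so the rotors send it infinitely many signals. Choose $j$ such that
the signal reaching $w$ at time $n_j$ goes on to $z$, with $n_j$ later
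than that time. The same happens in the orbit of $y_{I_j}$, where the
hypotheses of Lemma~\ref{lem:complete} hold by the choice of $n_j$. So
$z$ opens in that orbit. It does so by time $n_{j+1}$, hence it also
opens in the orbit of $y_I$. This is a contradiction.

Since $w$ receives infinitely many signals and all ancestors of $v$ are
eventually open, $v$ receives infinitely many signals.\qed
\end{proof}

\section{Sets of Equicontinuous Points}\label{sec:sets}

We can now state and prove the characterisation.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $B$ be a finite alphabet and let $S\subseteq B^\zd$.
The following are equivalent:
\begin{enumerate}
\item $S$ is shift-invariant and $\gd$;
\item for some alphabet $C$ and some CA $F$ on $(B\times C)^\zd$, the set
  $S$ consists of those $b$ such that $(b,c)\in\ep F$ for
  $\lambda$-almost every $c$;
\item the same holds for a CA $F$ which leaves the $B$-layer unchanged
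  and has no equicontinuous point $(b,c)$ with $b\notin S$.
\end{enumerate}
In item 3, $F$ can be computed from a presentation of $S$. If $|B|\geq2$,
it can be chosen non-sensitive.
\end{theorem}
\begin{proof}
Item 3 implies item 2, which implies item 1 by
Proposition~\ref{prop:nec}. Assume item 1 and let $F$ be the CA of
Section~\ref{sec:core}. Let $b\in S$ and let $c$ be typical. Every cell
has a ready ancestor $z$ with no stop, and $T(z)$ is finite. By
Lemma~\ref{lem:conv} and Proposition~\ref{prop:protect} this cell is
stable, so $(b,c)\in\ep F$. Proposition~\ref{prop:attack} gives the rest
of item 3.

For the last assertion, suppose that the sets $U_k$ decrease, and fix a
letter $0\in B$. Add to $L$ all pairs $(k,w)$ such that $w$ is $0$ on
$[-k,k]^d$ and contains another letter. A configuration matches the added
pairs for finitely many $k$ only, so the presented set is still $S$. Now
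take a typical $c$ and finitely many cells, and choose for each a ready
ancestor $z$ with no stop. Let $b$ be $0$ on a large enough ball and
different from $0$ somewhere. It has a restriction that is convincing for
all these sets $T(z)$. By Proposition~\ref{prop:protect} the given cells
are all stable at $(b,c)$, so $F$ is not sensitive.\qed
\end{proof}

Taking $S=\emptyset$ recovers the non-sensitive CA without equicontinuous
points of~\cite{st}. In dimension 1 the theorem is false, since the
projection of $\ep F$ is then empty or dense.

\begin{remark}
In item 3 one cannot ask that $(b,c)\in\ep F$ for all $b\in S$ and
\emph{all} $c$. Suppose that $S$ contains a spatially periodic
configuration and is not dense. Then $F$ would have a spatially periodic
equicontinuous point $x$. For some fixed $\rho$, the restriction of $x$
to the ball of radius $\rho$ around any cell would block that cell. A
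thick shell copied from $x$ would then cut any given pattern off from the
outside, as with the fully blocking patterns of Gamber~\cite{gamber}. By
Baire's theorem $\ep F$ would be dense, and so would $S$.
\end{remark}

If we ask only for one equicontinuous point above each $b$, a larger
class of sets appears.

\begin{theorem}\label{thm:proj}
Let $d\geq2$. A set $X\subseteq B^\zd$ is the projection of $\ep F$ for
some CA $F$ on an alphabet $B\times C$ if and only if it is
shift-invariant and $\Sigma^1_1$.
\end{theorem}
\begin{proof}
The condition is necessary because $\ep F$ is invariant and arithmetical.
Conversely, by Kleene's normal form there is a decidable predicate $Q$
such that
\[
b\in X\iff\exists f\in\N^\N\ \forall n\
Q\bigl(b|_{[-n,n]^d},f_0,\dots,f_{n-1}\bigr).
\]
Let $S$ be the set of pairs $(b,h)$, with $h\in\{0,1,\#\}^\zd$, that
satisfy two conditions. First, $h$ contains exactly one $\#$, say at $u$.
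Second, for each $n$, the word read in $h$ on $u+e_1,u+2e_1,\dots$ has a
prefix $0^{f_0}1\cdots0^{f_{n-1}}1$ such that
$Q(\sigma^u(b)|_{[-n,n]^d},f_0,\dots,f_{n-1})$ holds. The set $S$ is
shift-invariant and is an effective countable intersection of open sets.
It projects onto $X$ because $X$ is shift-invariant. Apply
Theorem~\ref{thm:main} to $S$, and count $h$ as part of the auxiliary
layer.\qed
\end{proof}

For instance, the configurations that are not hyperarithmetic form a
non-empty invariant $\Sigma^1_1$ set. So some 2D CA has equicontinuous
points but no hyperarithmetic one, which strengthens the non-recursive
example of~\cite{st}.

\section{Measure and Complexity According to Dimension}\label{sec:dim}

For a CA as in item 3 of Theorem~\ref{thm:main} and any probability
measure $\nu$ on $B^\zd$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
(\nu\times\lambda)(\ep F)=\nu(S).
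\end{equation}
We use this to describe how almost sure equicontinuity can depend on the
initial distribution. Let $\beta_\theta$ be the Bernoulli measure of
parameter $\theta$ on $\{0,1\}^\zd$. For a CA $F$ on an alphabet
$\{0,1\}\times C$, put
\[
P(F)=\{\theta\in[0,1]:(\beta_\theta\times\lambda)(\ep F)=1\}.
\]
In dimension 1, this set is empty or contains all of $(0,1)$.

\begin{theorem}\label{thm:phase}
For each $d\geq2$, the sets $P(F)$ are exactly the $\gd$ subsets of
$[0,1]$. Each of them is obtained with a CA for which $\ep F$ is null at
all other parameters.
\end{theorem}
\begin{proof}
We have $\theta\in P(F)$ if and only if, for all $u$ and $n$, there is a
finite family of patterns blocking $u$ whose cylinders cover a measure
greater than $1-2^{-n}$. For a given family this measure is a polynomial
in $\theta$ with rational coefficients. So $P(F)$ is $\gd$.

Conversely, enumerate the rational open intervals as $J_1,J_2,\dots$ Let
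$P=\bigcap_kO_k$, where the sets $O_k=\bigcup_{(k,i)\in M}J_i$ decrease
and $M$ is $\Sigma^0_2$. By Chebyshev's inequality we can compute finite
sets of cells $K_{k,i,j}$ with the following property. For every
$\theta$, the frequency of $1$ on $K_{k,i,j}$ differs from $\theta$ by at
least $2^{-j}$ with $\beta_\theta$-probability at most $2^{-k-i-j}$. Let
$W_k$ be the set of configurations for which, for some $(k,i)\in M$ and
some $j\geq1$, this frequency is at distance at least $2^{-j}$ from the
complement of $J_i$.

If $\theta\in O_k$, take $(k,i)\in M$ with $\theta\in J_i$ and let $j$
tend to infinity. This gives $\beta_\theta(W_k)=1$. If
$\theta\notin O_k$, then
$\beta_\theta(W_k)\leq\sum_{i,j\geq1}2^{-k-i-j}=2^{-k}$. So the invariant
$\gd$ set $S=\bigcap_{k,u}\sigma^u(W_k)$ has $\beta_\theta$-measure 1 for
$\theta\in P$, and 0 otherwise. We conclude by Theorem~\ref{thm:main}
and~\eqref{eq:fubini}.\qed
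\end{proof}

Thus $P(F)$ can be $\{1/2\}$, the middle-thirds Cantor set, or the set of
irrationals of $[0,1]$.

We finally turn to the question of~\cite{st} about the class $\full$. In
dimension 1 it coincides with $\res$ and $\equ$, and is
$\Sigma^0_2$-complete~\cite{fs}.

\begin{theorem}\label{thm:complexity}
For each $d\geq2$, the classes $\full$ and $\res$ are $\Pi^0_3$-complete.
\end{theorem}
\begin{proof}
A CA is in $\full$ if and only if, for all $u$ and $n$, finitely many
patterns blocking $u$ cover a measure greater than $1-2^{-n}$. By Baire's
theorem, it is in $\res$ if and only if, for all $u$, every pattern has
an extension blocking $u$. Since blocking is $\Pi^0_1$, both conditions
are $\Pi^0_3$.

For hardness, consider a sentence $\forall k\,\varphi(k)$ where $\varphi$
is $\Sigma^0_2$. Let $B$ have one letter, and let $L$ consist of the
pairs $(k,\text{empty pattern})$ such that $\varphi(k)$ holds. The
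presented set is $B^\zd$ if the sentence is true, and is empty otherwise.
Theorem~\ref{thm:main} computes a CA which is in $\full$ in the first
case, and outside $\equ$ in the second. Since
$\full\subseteq\res\subseteq\equ$, this is a reduction to both
classes.\qed
\end{proof}

In particular $\full$ is not $\Sigma^0_3$. It cannot be characterised by
the existence of a finite object with a $\Pi^0_1$ property, such as a
blocking word, or even with a $\Pi^0_2$ property.
Figure~\ref{fig:summary} compares the dimensions.

\begin{figure}
\centering
\begin{tabular}{l|l|l}
 & \textit{Dimension 1} & \textit{Dimension $d\geq2$}\\
\hline
Almost sure projections of $\ep F$ & empty or dense & all invariant $\gd$ sets\\
Projections of $\ep F$ & empty or dense & all invariant $\Sigma^1_1$ sets\\
$P(F)\cap(0,1)$ & empty or everything & all $\gd$ subsets\\
$\full$ and $\res$ & $\Sigma^0_2$-complete & $\Pi^0_3$-complete
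\end{tabular}
\caption{Summary of results.}
\label{fig:summary}
\end{figure}

\section{Future Work}

Our characterisations hold up to an auxiliary layer, and the construction
erases information freely. This leaves the following questions:
\begin{itemize}
\item Does Theorem~\ref{thm:main} hold for surjective or reversible CA?
\item Which sets are equal to $\ep F$, with no auxiliary layer? The
  remark of Section~\ref{sec:sets} shows that further constraints appear.
\item What are the possible sets of parameters for which a CA is
  equicontinuous in Gilman's sense~\cite{bgt}?
\end{itemize}

The geometry of $\zd$ enters through Lemma~\ref{lem:drain}, which gives
each cell an exhaustion of the lattice by finite sets, defined from local
noise. It would be interesting to know on which groups
Theorem~\ref{thm:main} holds, and whether amenability plays a role.

Finally, the decidability of positive expansivity, recalled as open
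in~\cite{st} and~\cite{fs}, is not settled here. A positively expansive
CA has no blocking pattern, whereas our method depends on gates that
block.

\end{document}
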